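\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.5cm, right=3.5cm, top=3cm, bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{restateComplexity}{Theorem \ref{thm:complexity}}
\newtheorem*{restateToroidal}{Theorem \ref{thm:toroidal}}
\newtheorem*{restateRounding}{Theorem \ref{thm:rounding}}
\newtheorem*{restateDiagram}{Lemma \ref{lem:diagram}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cTh}{c_{\mathrm{Th}}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Knot genus in a fixed 3-manifold: a short proof]
{A short proof that knot genus in a fixed 3-manifold is in co-NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lackenby and Yazdi that knot genus in a
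fixed closed orientable 3-manifold is in \textbf{co-NP}, and of its extensions to
manifolds with boundary. The pigeonhole principle confines the homology class of
some minimal genus Seifert surface to an explicit list of polynomial length. It
then suffices to apply Lackenby's certificate for the Thurston norm to each class
on the list.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a compact orientable 3-manifold $M$. A \emph{Seifert surface}
for $K$ is a compact connected orientable surface embedded in $M$ with boundary
$K$. The \emph{genus} $g(K)$ is the least genus of a Seifert surface, or $\infty$
if $K$ is not null-homologous and so has none. Haken \cite{Haken} showed that one
can decide whether $g(K)=0$, and Hass, Lagarias and Pippenger \cite{HLP} placed
this question in \textbf{NP} for knots in $S^3$. When $M$, $K$ and an integer $g$
all vary, deciding whether $g(K)\leq g$ is \textbf{NP}-complete, by a theorem of
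Agol, Hass and Thurston \cite{AHT}. They asked what happens when $M$ is fixed.
The problem then lies in \textbf{co-NP}. This was proved by Lackenby
\cite{Lackenby} for $S^3$, following an outline of Agol, and by Lackenby and Yazdi
\cite{LY} for every closed orientable $M$. Our purpose is to give a simpler proof
of the latter result.

We present manifolds and knots as in \cite{LY}. Fix a diagram $D$ of
$\Gamma\cup L\subset S^3$, where $\Gamma$ is a finite graph and $L$ is a link
disjoint from it; either may be empty. The manifold $M$ results from deleting an
open regular neighbourhood of $\Gamma$ and doing surgery on $L$ with the
blackboard framing. Every compact connected orientable 3-manifold has such a
description. One takes $\Gamma$ to be empty when $M$ is closed, and to be a link
when $\partial M$ consists of tori.

\medskip
\noindent\textbf{Problem}: \textsc{Knot genus in the fixed 3-manifold $M$}.\\
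\emph{Input}: A diagram of $K\cup\Gamma\cup L$ extending $D$, and a binary integer
$g\geq 0$.\\
\emph{Input size}: The number of crossings that involve $K$, plus the bit length
of $g$.\\
\emph{Question}: Is $g(K)\leq g$?

\begin{thm}[Lackenby--Yazdi]\label{thm:closed}
For every closed orientable 3-manifold $M$ with a fixed surgery diagram,
\textsc{Knot genus in the fixed 3-manifold $M$} is in \textbf{co-NP}.
\end{thm}

This is the case $\Gamma=\emptyset$ of the next statement.

\begin{thm}[Lackenby--Yazdi]\label{thm:toroidal}
If $M$ is given by a fixed diagram $D$ and $\partial M$ is a possibly empty union
of tori, then \textsc{Knot genus in the fixed 3-manifold $M$} is in
\textbf{co-NP}.
\end{thm}

There is also a version for arbitrary boundary. Let $X$ be the exterior of $K$ in
$M$. For a compact orientable surface $S$, let $\chi_-(S)$ be the sum of
$\max\{0,-\chi(S')\}$ over the components $S'$ of $S$.

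\begin{definition}[{\cite[Definition 1.3]{LY}}]
Suppose that $K$ is oriented and null-homologous, and let $\ell\subset\partial X$
be the longitude cut out by a Seifert surface. The \emph{Thurston complexity}
$\cTh(K)$ is the least value of $\chi_-(S)$ over compact oriented properly
embedded surfaces $S\subset X$ with $[\partial S]=[\ell]$ in
$H_1(\partial X;\Z)$. If $K$ is not null-homologous, we put $\cTh(K)=\infty$.
\end{definition}

The problem \textsc{Thurston complexity for a knot in the fixed 3-manifold $M$}
has the same input as above, and asks whether $\cTh(K)\leq g$.

\begin{thm}[Lackenby--Yazdi]\label{thm:complexity}
For every compact orientable 3-manifold $M$ given by a fixed diagram $D$,
\textsc{Thurston complexity for a knot in the fixed 3-manifold $M$} is in
\textbf{co-NP}.
\end{thm}

\subsection{Ingredients of the proof}

(1) Like Lackenby and Yazdi, we start from the following earlier result
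\cite[Theorem 1.5]{Lackenby}. It is the only deep theorem that we quote. The
Thurston norm $x$ is recalled in Section \ref{sec:norm}.

\begin{thm}[Lackenby]\label{thm:lackenby}
The following problem is in \textbf{NP}. Given a triangulated compact orientable
3-manifold, an integral simplicial 1-cocycle $\phi$ and an integer $n\geq 0$, with
all integers in binary, decide whether $x([\phi])=n$.
\end{thm}

This treats one class at a time. However, $\cTh(K)$ is the minimum of $x$ over a
set of classes that is in general infinite, and this is the difficulty to be
overcome. In \cite{LY}, which contains the only previous proof that we know of, it
is overcome by certifying the whole unit ball of $x$ and then running Lenstra's
integer programming algorithm \cite{Lenstra} over each facet. Certifying the ball
involves counting its faces, checking that they fit together to form a sphere,
finding the classes of norm zero by normal surface theory \cite{TW}, and cutting
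$X$ along spheres and discs. We need none of these steps, and accordingly we do
not recover the results of \cite{LY} about the ball itself.

\medskip
(2) In their place we use an elementary fact about integer-valued semi-norms.
Throughout, $\|v\|=\max_i|v_i|$ for $v\in\R^d$.

\begin{thm}\label{thm:rounding}
Let $V\subset\R^d$ be the kernel of an integer matrix $A$, and let $x$ be a
semi-norm on $V$ with integer values on $V\cap\Z^d$. Let $m\geq 2$ be an integer
such that $\|Ay\|\leq m\|y\|$ for $y\in\R^d$ and $x(y)\leq m\|y\|$ for $y\in V$.
If $\mathcal{S}=\{v\in V\cap\Z^d : v_1=1\}$ is non-empty, then $x$ attains its
minimum over $\mathcal{S}$ at a point $v$ with $\|v\|<m^{d+1}$.
\end{thm}

The idea is to shrink a long minimiser slightly, so that it lands very near a
lattice point, and then to round it. Shrinking does not increase $x$, and rounding
increases it by less than $1$. As $x$ is integer-valued, the result is a shorter
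minimiser.

The shrinking factor comes from Dirichlet's pigeonhole argument for simultaneous
approximation. Frank and Tardos \cite{FT} used such approximations to shorten a
vector while preserving its small linear relations, and Papadimitriou
\cite{Papadimitriou} used a different pigeonhole argument to shorten solutions of
integer programs. Lattice points near a ray also appear in de la Salle's proof
\cite{delaSalle} of Thurston's theorem that integer-valued semi-norms are
polyhedral.

\medskip
(3) The diagram supplies a small value of $m$. Regard $G=K\cup\Gamma\cup L$ as a
graph, with at least one vertex on each component. Let $d=b_1(G)$, and let $c$ be
the total number of vertices, edges and crossings in its diagram. When $D$ is
fixed, $d$ is a constant, and $c$ exceeds the number of crossings involving $K$ by
a constant. Evaluation on $d$ meridians embeds $H^1(X;\R)$ in $\R^d$; see Section
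\ref{sec:coordinates}.

\begin{lem}\label{lem:diagram}
The classes in $H^1(X;\R)$ that vanish on $\partial M$ form the kernel in $\R^d$
of an integer matrix $A$ with entries of absolute value at most $c$. Moreover,
$x(v)\leq cd\,\|v\|$ for all $v\in H^1(X;\R)$.
\end{lem}

These coordinates are taken from \cite[Section 5]{LY}, and so is the insight that
a fixed diagram yields a basis of polynomially bounded norm. There the bound comes
from estimates on explicit cocycles. Here it comes from Seifert's algorithm.

\subsection{Varying $M$ and $K$}

Our proof uses the fact that $D$ is fixed only to bound $d$. So, for each constant
$B$, Theorems \ref{thm:closed}, \ref{thm:toroidal} and \ref{thm:complexity} remain
true when $D$ is part of the input, provided that $b_1(\Gamma\cup L)\leq B$ and
the size of the diagram is measured by $c$. Lackenby and Yazdi ask whether a bound
on $b_1(M)$ alone is enough \cite[Section 1.2]{LY}. The argument given here does
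not answer that question.

\section{Preliminaries}

\begin{notation}
We write $N(\cdot)$ for a regular neighbourhood and $N^\circ(\cdot)$ for its
interior. Thus $X=M-N^\circ(K)$. Put $Y=S^3-N^\circ(G)$, so that $X$ is the union
of $Y$ and one solid torus for each component of $L$. All surfaces are compact and
oriented.
\end{notation}

\subsection{Complexity theory}

A decision problem is in \textbf{co-NP} if there is a polynomial time verifier
that accepts some certificate of polynomial length for each negative instance, and
accepts no certificate for any positive instance. We will use one standard
algorithm: given a system of linear equations with integer coefficients, one can
decide in polynomial time whether it has an integer solution, and find one if it
does \cite{KB}.

\subsection{Thurston norm}\label{sec:norm}

Let $Z$ be a compact oriented 3-manifold. For $\phi\in H^1(Z;\Z)$, let $x_Z(\phi)$
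be the least value of $\chi_-(S)$ over properly embedded surfaces $S$ Poincar\'e
dual to $\phi$. This integer-valued function extends to a semi-norm on $H^1(Z;\R)$
\cite[Theorem 1]{Thurston}. We abbreviate $x_X$ to $x$. The following tubing
argument is standard; compare \cite[Lemma 3.1]{LY}.

\begin{lem}\label{lem:tubing}
Let $S$ be a surface properly embedded in $Z$. Without changing its class in
$H_2(Z,\partial Z)$ or increasing $\chi_-(S)$, we may arrange that it meets each
torus of $\partial Z$ in a possibly empty set of parallel, coherently oriented,
essential curves.
\end{lem}

\begin{proof}
On each torus, cap off the inessential curves with discs, innermost first, and
push these discs into the interior of $Z$. This does not increase $\chi_-$. The
remaining curves are parallel. While two adjacent ones have opposite orientations,
attach the annulus between them and push it into the interior. This either
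preserves the Euler characteristic of a component, or merges two components and
adds their Euler characteristics. Since $t\mapsto\max\{0,-t\}$ is subadditive,
$\chi_-$ does not increase.
\end{proof}

\subsection{Coordinates on cohomology}\label{sec:coordinates}

Choose a maximal forest in $G$. Each of the $d$ remaining edges, once oriented,
closes up in the forest to an oriented knot $J_i\subset G$, and has a meridian
$\mu_i\subset Y$ with $\lk(J_j,\mu_i)=\delta_{ij}$. Number them so that $J_1=K$.
By Alexander duality, the $\mu_i$ form a basis of $H_1(Y;\Z)$. The dual basis
$\psi_i=\lk(J_i,\cdot)$ identifies $H^1(Y;\R)$ with $\R^d$, the coordinates of
$\phi$ being the numbers $\phi(\mu_i)$.

The group $H_1(X;\Z)$ is the quotient of $H_1(Y;\Z)$ by the surgery slopes. Hence
restriction identifies $H^1(X;\R)$ with the subspace of $\R^d$ that vanishes on
these slopes, and $H^1(X;\Z)$ with the integer points of this subspace. Let
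\[
\mathcal{S}=\{v\in H^1(X;\Z) : v_1=1 \text{ and } v|_{\partial M}=0\}.
\]

\begin{lem}\label{lem:minimum}
We have $\cTh(K)=\min\{x(v):v\in\mathcal{S}\}$, where $\min\emptyset=\infty$.
\end{lem}

\begin{proof}
If a surface $S$ is dual to $v$, then $[\partial S]$ is dual to $v|_{\partial X}$.
So for $v\in\mathcal{S}$, the class $[\partial S]$ is zero on $\partial M$, and
its part on $\partial N(K)$ is homologous to $K$ in $N(K)$. Thus $\mathcal{S}$ is
empty unless $K$ is null-homologous. If $K$ is null-homologous, the class $u$ dual
to a Seifert surface lies in $\mathcal{S}$. The curves $\mu_1$ and $\ell$ generate
$H_1(\partial N(K))$, and every class in $H^1(X;\Z)$ vanishes on $\ell$. Hence
$v\in\mathcal{S}$ exactly when $v|_{\partial X}=u|_{\partial X}$, that is, when
$[\partial S]=[\ell]$.
\end{proof}

\subsection{Triangulations}

To apply Theorem \ref{thm:lackenby}, we must triangulate $X$. This is routine (see
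\cite{HLP} and \cite[Section 5]{LY} for similar constructions), and any polynomial
time method will do.

\begin{lem}\label{lem:triangulation}
In time polynomial in $c$, one can construct a triangulation of $X$, with
$\partial M$ marked and with edge loops representing $\mu_1,\dots,\mu_d$.
\end{lem}

\begin{proof}
Add each $\mu_i$ to the diagram as a small circle with two crossings. Triangulate
$S^2$ with $O(c)$ triangles so that the diagram lies in the 1-skeleton, with at
least four edges along each arc between crossings or vertices. Cut
$S^2\times[0,5]$ into prisms of height one over these triangles, subdivide
barycentrically, and cone off both boundary spheres to obtain $S^3$. Place the
diagram at height $1$, except that each overpass climbs along the diagonals of two
vertical squares to height $3$ at its crossing, and descends in the same way. Then
$G$, the $\mu_i$ and the vertical annuli of height one above the components of $L$
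are subcomplexes.

Subdivide barycentrically twice more, and remove the interior of the simplicial
neighbourhood of $G$. This leaves $Y$, and the annuli meet $\partial N(L)$ in
simplicial curves with the surgery slopes. Attach a cone to each of these curves,
and then a cone to each resulting 2-sphere. This gives $X$, and two final
subdivisions make it a simplicial complex.
\end{proof}

\section{Main Theorems}

We now deduce the main theorems from Theorem \ref{thm:rounding} and Lemma
\ref{lem:diagram}, whose proofs occupy the last two sections.

\begin{restateComplexity}
For every compact orientable 3-manifold $M$ given by a fixed diagram $D$,
\textsc{Thurston complexity for a knot in the fixed 3-manifold $M$} is in
\textbf{co-NP}.
\end{restateComplexity}

\begin{proof}
We must certify that $\cTh(K)>g$. Put $R=(cd)^{d+1}$, which is a polynomial in $c$
because $d$ is fixed, and let $\mathcal{S}_R=\{v\in\mathcal{S}:\|v\|<R\}$.

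\medskip
\textbf{Step 1: Reducing to a short list.}
By Lemma \ref{lem:diagram}, Theorem \ref{thm:rounding} applies to the Thurston
norm and the set $\mathcal{S}$, with $m=cd\geq 2$. Together with Lemma
\ref{lem:minimum}, it gives
\begin{equation}\label{eq:list}
\cTh(K)>g \quad\Longleftrightarrow\quad
x(v)>g \ \text{ for every } v\in\mathcal{S}_R.
\end{equation}
When $\mathcal{S}$ is empty, both sides are true.

\medskip
\textbf{Step 2: Computing the list.}
The verifier builds the triangulation of Lemma \ref{lem:triangulation}. There are
at most $(2R)^{d-1}$ vectors $v\in\Z^d$ with $v_1=1$ and $\|v\|<R$. For each of
them, it looks for an integral simplicial 1-cocycle $\phi_v$ that is zero on the
edges of $\partial M$ and has $\phi_v(\mu_i)=v_i$ for all $i$. These conditions
form a system of linear equations over $\Z$ of polynomial size. A class vanishes
on $\partial M$ if and only if it comes from $H^1(X,\partial M;\Z)$, so the system
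is soluble if and only if $v\in\mathcal{S}$. Thus the verifier finds
$\mathcal{S}_R$, and a cocycle $\phi_v$ representing each of its elements, in
polynomial time.

\medskip
\textbf{Step 3: The certificate.}
For each $v\in\mathcal{S}_R$, the certificate contains an integer $n_v$ and a
certificate from Theorem \ref{thm:lackenby} that $x([\phi_v])=n_v$. The verifier
checks each of these, and checks that every $n_v$ exceeds $g$. Since
$x(v)\leq cdR$, the total length and running time are polynomial in the input
size. By \eqref{eq:list}, an accepted certificate exists if and only if
$\cTh(K)>g$.
\end{proof}

We pass from Thurston complexity to genus in the same way as
\cite[Lemma 3.1]{LY}.

\begin{restateToroidal}
If $M$ is given by a fixed diagram $D$ and $\partial M$ is a possibly empty union
of tori, then \textsc{Knot genus in the fixed 3-manifold $M$} is in
\textbf{co-NP}.
\end{restateToroidal}

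\begin{proof}
By Theorem \ref{thm:complexity}, it is enough to show that $g(K)\leq g$ if and
only if $\cTh(K)\leq 2g$. A Seifert surface of genus at most $g$ has
$\chi_-\leq 2g$. Conversely, suppose that $[\partial S]=[\ell]$ and
$\chi_-(S)\leq 2g$, and apply Lemma \ref{lem:tubing} to $S$. As $[\partial S]$ is
zero on $\partial M$ and primitive on $\partial N(K)$, the new surface has a
single boundary curve, isotopic to $\ell$. The component containing this curve
extends to a Seifert surface whose genus $h$ satisfies $2h-1\leq 2g$. Hence
$h\leq g$.
\end{proof}

\section{Short minimisers of an integer-valued semi-norm}

\begin{restateRounding}
Let $V\subset\R^d$ be the kernel of an integer matrix $A$, and let $x$ be a
semi-norm on $V$ with integer values on $V\cap\Z^d$. Let $m\geq 2$ be an integer
such that $\|Ay\|\leq m\|y\|$ for $y\in\R^d$ and $x(y)\leq m\|y\|$ for $y\in V$.
If $\mathcal{S}=\{v\in V\cap\Z^d : v_1=1\}$ is non-empty, then $x$ attains its
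minimum over $\mathcal{S}$ at a point $v$ with $\|v\|<m^{d+1}$.
\end{restateRounding}

\begin{proof}
The minimum is attained, since the values of $x$ on $\mathcal{S}$ are non-negative
integers. Choose a minimiser $v$ with $r=\|v\|$ as small as possible, and suppose
that $r\geq m^{d+1}$.

Divide $\R^d/\Z^d$ into $m^d$ half-open cubes of side $1/m$. Two of the points
$jv/r$, for $j=0,1,\dots,m^d$, lie in the same cube. Subtracting them gives an
integer $q$ with $1\leq q\leq m^d$ and
\[
\frac{q}{r}\,v=w+\varepsilon,\qquad w\in\Z^d,\qquad \|\varepsilon\|<\frac1m .
\]
Note that $0<q/r\leq 1/m$. The integer vector
\[
v'=v-w=\Bigl(1-\frac{q}{r}\Bigr)v+\varepsilon
\]
has the following properties.
\begin{enumerate}
\item The vector $Av'=A\varepsilon$ is integral and $\|A\varepsilon\|<1$, so it is
zero. Hence $v'$ and $\varepsilon$ lie in $V$.
\item We have $|v'_1-1|\leq q/r+\|\varepsilon\|<2/m\leq 1$. Hence $v'_1=1$, and so
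$v'\in\mathcal{S}$.
\item We have $x(v')\leq(1-q/r)\,x(v)+x(\varepsilon)<x(v)+1$. Both $x(v')$ and
$x(v)$ are integers, so $x(v')\leq x(v)$.
\item We have $\|v'\|\leq r-q+\|\varepsilon\|<r$.
\end{enumerate}
So $v'$ is a shorter minimiser than $v$, a contradiction.
\end{proof}

\section{Bounds from the diagram}

\begin{restateDiagram}
The classes in $H^1(X;\R)$ that vanish on $\partial M$ form the kernel in $\R^d$
of an integer matrix $A$ with entries of absolute value at most $c$. Moreover,
$x(v)\leq cd\,\|v\|$ for all $v\in H^1(X;\R)$.
\end{restateDiagram}

\begin{proof}
Place $G$ in a horizontal plane in $\R^3$, except near the crossings.

\medskip
\textbf{Step 1: The matrix.}
Push $J_i$ upwards to a curve $J_i^+$ on $\partial N(G)$. If $J_i$ is a component
of $L$, then $J_i^+$ is its surgery slope. As $J_i$ runs over the chosen knots in
$\Gamma$, the $J_i^+$ map to a basis of $H_1(N(\Gamma))$, and the $\mu_i$ generate
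the kernel of $H_1(\partial N(\Gamma))\to H_1(N(\Gamma))$. Together they therefore
generate $H_1(\partial M)$. So the classes in question are the solutions
$v\in\R^d$ of
\[
\sum_{j=1}^d \lk(J_j,J_i^+)\,v_j=0 \quad (2\leq i\leq d),
\qquad\qquad v_i=0\quad (J_i\subset\Gamma).
\]
The coefficient $\lk(J_j,J_i^+)$ is a signed count of the crossings at which $J_i$
passes under $J_j$, so its absolute value is at most $c$.

\medskip
\textbf{Step 2: The norm in $Y$.}
We use punctured Seifert surfaces, as Dasbach and Mangum do for links
\cite[Section 1.1]{DM}. Apply Seifert's algorithm to the diagram of $J_i$. Span
each Seifert circle by a disc made of a vertical wall rising from the circle and a
horizontal roof above $G$, giving inner circles lower roofs. Join these discs by a
half-twisted band at each self-crossing of $J_i$. The interior of the resulting
connected surface meets $G$ exactly once for each crossing at which a strand of
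$G-J_i$ passes over $J_i$. Its intersection $F_i$ with $Y$ is dual to $\psi_i$.
Each crossing accounts for at most one band or one puncture of $F_i$, so
$x_Y(\psi_i)\leq\chi_-(F_i)\leq c$. By the triangle inequality,
$x_Y(v)\leq cd\,\|v\|$ for all $v\in\R^d$.

\medskip
\textbf{Step 3: The norm in $X$.}
It remains to show that $x(v)\leq x_Y(v)$ for $v\in H^1(X;\R)$. By homogeneity and
continuity, we may assume that $v$ is integral. Take a surface $S\subset Y$ dual
to $v$, with $\chi_-(S)=x_Y(v)$, that satisfies the conclusion of Lemma
\ref{lem:tubing}. On each torus of $\partial N(L)$, the curves of $\partial S$ are
essential and coherently oriented, and they have algebraic intersection number
zero with the surgery slope. They are therefore parallel to that slope. Cap them
off with meridian discs of the attached solid tori, which does not increase
$\chi_-$. The class in $H^1(X;\Z)$ dual to the new surface restricts to $v$ on
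$Y$, and so equals $v$. Hence $x(v)\leq x_Y(v)$.
\end{proof}

\end{document}
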